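\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cu}{\mathcal U}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ha}{\hat\alpha}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
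\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\title[Condensation under several constraints]{Local limits of
Galton-Watson trees conditioned on several statistics: the generic
and the condensation cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local limit of a Galton-Watson tree, or of a simply
generated tree with arbitrary weights, conditioned on large values of
finitely many bounded additive statistics of its out-degrees. No
genericity, aperiodicity or moment assumption is made. The limit has
either an infinite spine or one vertex of infinite out-degree. This
proves the condensation conjecture of Abraham, Bi and Delmas. The only
restriction concerns boundary directions, in which some
sub-populations are negligible without being empty. There the limit may
fail to exist. We show that the limit points are mixtures of trees of
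the same two kinds and, apart from one degenerate situation, we give a
necessary and sufficient condition for convergence.
\end{abstract}

\maketitle

\section{Introduction}

Seen from its root, a large Galton-Watson (GW) tree often looks like one
of two infinite trees. The first, due to Kesten \cite{Ke}, has an
infinite spine. The second, due to Jonsson and Stef\'ansson \cite{JS},
has a vertex with infinitely many children, and one then speaks of
condensation. Janson \cite{Ja} proved that nothing else occurs for
simply generated trees conditioned on their size. Let $\tau$ be a GW
tree whose offspring distribution $p$ satisfies:
\begin{equation}\label{eq:p}
p(0)>0\quad\text{and}\quad p(0)+p(1)<1,
\end{equation}
and let $L_A(\tau)$ be the number of its vertices with out-degree in
$A\subset\N=\{0,1,\ldots\}$. For $p$ critical or sub-critical, Abraham
and Delmas \cite{AD1,AD2} obtained the same alternative for $\tau$
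conditioned on $L_A(\tau)=n$.

\medskip
Two extensions of this theorem have been studied since. Abraham, Bi and
Delmas \cite{ABD} take disjoint sets $A_1,\ldots,A_J$ and condition on
$L_{A_j}(\tau)=n_j$ for all $j$, where $\bn=(n_1,\ldots,n_J)$ goes to
infinity in a direction $\alpha$ and $n_j=0$ when $\alpha_j=0$. They
obtain a Kesten tree when $p$ is aperiodic in a suitable sense and
\emph{generic} in the direction $\alpha$, that is, when a critical
distribution with direction $\alpha$ gives the same conditioned trees.
They conjecture that condensation occurs in the non-generic case
analogous to that of \cite{AD2}. Abraham, Boulal and Debs \cite{ABoD}
mark each vertex with a probability depending on its out-degree and
condition on the number of marks. They assume a second moment and, in the
non-generic case, that $p$ is regularly varying and that the marking
probability converges. Related works deal with multi-type trees whose
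limit has an infinite spine \cite{ADG,PT}, and with large trees having a
fixed number of leaves or of internal vertices \cite{Da}. We treat the
two extensions together and remove these assumptions.

\medskip
Here is the model. Let $F\subset\Z^d$ be a finite set of \emph{marks} and
let $w:\N\times F\to[0,+\infty)$ be arbitrary weights. We write
$S=\{w>0\}$ and assume that each mark appears in $S$. An element
$s=(k_s,x_s)$ of $S$ is called a \emph{label}, and we set:
\[
v_s=(k_s-1,x_s)\in\Z^{1+d}.
\]
In a finite marked tree $\bt$, each vertex $u$ has an out-degree $k_u$
and a mark $x_u$ with $(k_u,x_u)\in S$. We set:
\[
w(\bt)=\prod_{u\in\bt}w(k_u,x_u),\qquad L(\bt)=\sum_{u\in\bt}x_u,\qquad
Z_\bn=\sum_{L(\bt)=\bn}w(\bt).
\]
A vector $\bn\in\Z^d$ is \emph{admissible} if $0<Z_\bn<+\infty$. In that
case $\tau_\bn$ denotes the random marked tree with distribution
$w(\bt)/Z_\bn$ on $\{L=\bn\}$, and $\pi_\bn$ denotes the empirical
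distribution of the labels of its vertices. For instance, let
$f:\N\to\Z^d$ be bounded and $w(k,x)=p(k)\ind_{\{x=f(k)\}}$. Then
$\tau_\bn$ is the GW tree conditioned to be finite with
$\sum_u f(k_u)=\bn$. This covers overlapping sets $A_j$ and integer linear
combinations of the $L_{A_j}$. The model of \cite{ABoD} corresponds to
$F=\{0,1\}$.

Let $|\cdot|$ be the $\ell^1$ norm. A sequence $(\bn)$ of admissible
vectors has \emph{direction} $\alpha$ if $|\bn|\to+\infty$ and
$\bn/|\bn|\to\alpha$. Then $\alpha$ lies in the convex cone $\cone(F)$
generated by $F$. Consider the smallest face of this cone containing
$\alpha$. Let $F_\alpha$ be the set of marks in this face and
$S_\alpha=\{s\in S;\ x_s\in F_\alpha\}$. The sequence is \emph{strict} if
all its terms lie in this face. This is automatic when $\alpha$ is in the
relative interior of $\cone(F)$. In the setting of \cite{ABD} it means
that $n_j=0$ when $\alpha_j=0$.

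\medskip
We now describe the limit. For a probability distribution $q$ on $S$, set
$\mu(q)=\sum_s k_s\,q(s)$, and let $\cp=\{q;\ \mu(q)\le1\}$. We call $q$
critical if $\mu(q)=1$ and sub-critical if $\mu(q)<1$. For $q\in\cp$,
define a distribution on $S\cup\{\infty\}$ by:
\[
\tilde q(s)=k_s\,q(s)\quad\text{for }s\in S,\qquad
\tilde q(\infty)=1-\mu(q).
\]
The marked tree $\tau^*(q)$ is grown from a \emph{special} root by the
following rules, all choices being independent.
\begin{itemize}
\item A special vertex draws its label from $\tilde q$. If the label is
$s\in S$, it has $k_s$ children; a uniformly chosen one is special and
the others are \emph{normal}. If the label is $\infty$, it has no mark
and infinitely many children, all normal.
\item A normal vertex draws its label $s$ from $q$ and has $k_s$ normal
children.
\end{itemize}
Without its marks, this is the tree of \cite{Ja,AD2}. It has an infinite
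spine if $q$ is critical, and exactly one vertex of infinite out-degree
otherwise.

\begin{defi}\label{defi:K}
A probability distribution $q$ on $S$ is \emph{compatible} if, with
$0^0=1$,
\begin{equation}\label{eq:comp}
\prod_s\Big(\frac{q(s)}{w(s)}\Big)^{a_s}
=\prod_s\Big(\frac{q(s)}{w(s)}\Big)^{b_s}
\end{equation}
for all finitely supported $a,b\in\N^S$ such that
$\sum_sa_sv_s=\sum_sb_sv_s$. We denote by $\ck_\alpha$ the set of
compatible $q\in\cp$ such that $\sum_sq(s)x_s=c(q)\,\alpha$ for some
$c(q)\ge0$. The \emph{defect} of $q\in\ck_\alpha$ is, with $0/0=0$,
\[
\sigma(q)=\frac{1-\mu(q)}{c(q)}\in[0,+\infty].
\]
\end{defi}

If $q$ is compatible, then the weights $q$ and $w$ define the same tree
$\tau_\bn$ whenever $\bn$ is admissible for both. This is the notion of
compatibility used in \cite{ABD}. Our main result says that the
conditioned tree selects the element of $\ck_\alpha$ which is closest to
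criticality. The topology is defined in Section~\ref{sec:trees}.

\begin{theo}\label{theo:main}
Let $w$ be arbitrary weights and let $(\bn)$ be an admissible sequence
with direction $\alpha$. Then $\ck_\alpha$ has a unique element
$p^*_\alpha$ of minimal defect, and the following holds.
\begin{itemize}
\item[(i)] If the sequence is strict, then $\pi_\bn$ converges in
probability to $p^*_\alpha$ and:
\begin{equation}\label{eq:main}
\dist(\tau_\bn)\longrightarrow\dist(\tau^*(p^*_\alpha)).
\end{equation}
\item[(ii)] In general, from any subsequence one can extract another one
along which $\pi_\bn$ converges in distribution to a $\ck_\alpha$-valued
random variable $Q$, and $\tau_\bn$ converges in distribution to
$\tau^*(Q)$.
\end{itemize}
\end{theo}

In the setting of \cite{ABD} the limit is explicit.

\begin{cor}\label{cor:sets}
Let $p$ satisfy \eqref{eq:p}. Let $A_0,A_1,\ldots,A_J$ be a partition of
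its support in which only $A_0$ may be empty, and set
$g_j(\theta)=\sum_{k\in A_j}p(k)\theta^k$. Along any admissible sequence
with direction $\alpha$ such that $n_j=0$ when $\alpha_j=0$, we have:
\[
\dist\big(\tau\bigm|L_{A_j}(\tau)=n_j,\ 1\le j\le J\big)
\longrightarrow\dist(\tau^*(p^*_\alpha)).
\]
Let $\mathcal J=\{j\ge1;\ \alpha_j>0\}$ and let $\theta$ be the radius of
convergence of $g_0+\sum_{j\in\mathcal J}g_j$. Condensation occurs if and
only if $\theta<+\infty$, $g_0(\theta)<\theta$, $g_j(\theta)<+\infty$ for
$j\in\mathcal J$, and:
\begin{equation}\label{eq:crit}
g_0'(\theta)+\big(\theta-g_0(\theta)\big)\sum_{j\in\mathcal J}\alpha_j
\frac{g_j'(\theta)}{g_j(\theta)}<1.
\end{equation}
In that case:
\begin{equation}\label{eq:explicit}
p^*_\alpha(k)=\begin{cases}
\theta^{k-1}p(k)&\text{if }k\in A_0,\\[2pt]
\alpha_j\,\dfrac{\theta-g_0(\theta)}{g_j(\theta)}\,\theta^{k-1}p(k)
&\text{if }k\in A_j,\ j\in\mathcal J,\\[2pt]
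0&\text{otherwise.}
\end{cases}
\end{equation}
In all other cases $p^*_\alpha$ is the only critical element of
$\ck_\alpha$.
\end{cor}

This proves the conjecture of \cite{ABD}, see Remark~\ref{rem:conj}, and
shows that their aperiodicity assumption is not needed. For $J=1$ we
recover the main theorem of \cite{AD2}; the conditioning on
$L_A(\tau)\ge n$ considered there is a mixture of the conditionings
above.

\medskip
An example in \cite{ABD} shows that strictness cannot simply be dropped.
We determine when it can. Let $\rho$ and $\rho_\alpha$ be the radii of
convergence of $\sum_{s\in S}w(s)z^{k_s}$ and
$\sum_{s\in S_\alpha}w(s)z^{k_s}$, and let $C_\alpha$ be the convex cone
generated by $(v_s,\,s\in S_\alpha)$. When $\ck_\alpha$ is not empty, we
say that $\alpha$ is:
\begin{itemize}
\item[-] \textbf{rigid} if $\ck_\alpha$ has a single element;
\item[-] \textbf{regular} if it is not rigid and $(0,\alpha)$ is in the
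relative interior of $C_\alpha$;
\item[-] \textbf{saturated} otherwise. This forces $S_\alpha$ to be
finite, see Lemma~\ref{lem:K}.
\end{itemize}
In a rigid direction, \eqref{eq:main} holds without strictness, by
Theorem~\ref{theo:main}~(ii).

\begin{theo}\label{theo:nonstrict}
Let $\alpha$ be regular. There exist a unique
$\theta_\alpha\in(0,+\infty)$ and some $\lambda\in\R^d$ such that
$p^*_\alpha(s)=w(s)\,\theta_\alpha^{k_s-1}\expp{\ps\lambda{x_s}}
\ind_{S_\alpha}(s)$. We have $\theta_\alpha\le\rho_\alpha$, with equality
if $p^*_\alpha$ is sub-critical. Furthermore:
\begin{itemize}
\item[(i)] If $\theta_\alpha\le\rho$, then the conclusion of
Theorem~\ref{theo:main}~(i) holds along every admissible sequence with
direction $\alpha$.
\item[(ii)] If $\theta_\alpha>\rho$ and all the $Z_\bn$ are finite (as
they are for GW trees), then there is an admissible sequence with
direction $\alpha$ along which $\tau_\bn$ does not converge in
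distribution, even with its marks erased.
\end{itemize}
\end{theo}

For non-strict sequences in a saturated direction with $S$ infinite, we
have no criterion for convergence, and Remark~\ref{rem:sat} shows that
every element of $\ck_\alpha$ can then be a limit. Also, unlike
\cite{ABoD}, we do not keep track of the mark of the infinite vertex.
Remark~\ref{rem:mark} shows that it need not converge.

\medskip
We use neither the strong ratio limit property, on which \cite{AD2}
relies, nor multi-type trees. As in \cite{Ja}, the problem is reduced to a
law of large numbers for $\pi_\bn$. A switching identity shows that all
the limit points of $\pi_\bn$ lie in $\ck_\alpha$, which settles the
degenerate directions. In the regular ones, estimates at the exponential
scale single out $p^*_\alpha$. Both kinds of arguments appear in
\cite{Ja} for the conditioning on the size. The description of a closed
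exponential family by the equations \eqref{eq:comp}, and the uniqueness
argument of Lemma~\ref{lem:K}~(b), are classical in statistics
\cite{Bi,GMS}. The truncation in Proposition~\ref{prop:dual} is borrowed
from the proof of Cram\'er's theorem \cite{DZ}.

Section~\ref{sec:trees} sets up the topology and
Section~\ref{sec:weighted} reduces the convergence of $\tau_\bn$ to that
of $\pi_\bn$. The set $\ck_\alpha$ is studied in Section~\ref{sec:comp}.
The two theorems are proved in Sections~\ref{sec:I} and~\ref{sec:II}.
Section~\ref{sec:sets} contains the proof of Corollary~\ref{cor:sets} and
the counterexamples. The exponential estimates are in the appendix,
Section~\ref{sec:app}.

\section{The set of marked discrete trees}\label{sec:trees}

Let $\cu$ be the set of finite words on $\{1,2,\ldots\}$. A tree is a set
$\bt\subset\cu$ which contains the empty word $\emptyset$, is stable under
taking prefixes, and in which the children of each $u\in\bt$ are the words
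$ui$ with $1\le i\le k_u(\bt)$, for some $k_u(\bt)\in\N\cup\{+\infty\}$.

Let $\bar S=S\cup\{\infty\}$ be the one-point compactification of $S$,
with $k_\infty=+\infty$. A marked tree is a tree in which each vertex $u$
carries a label $s_u\in\bar S$ with $k_{s_u}=k_u$. Putting $s_u=\dagger$
for $u\notin\bt$, where $\dagger$ is an isolated point, we view the set of
marked trees as a closed subset of the compact metrizable space
$(\bar S\cup\{\dagger\})^\cu$. As $F$ is finite, labels tend to $\infty$
if and only if their degrees do. Erasing the marks is thus a continuous
map into the space of trees of \cite{Ja,AD2}, where convergence means
convergence of each $k_u$.

Call $B\subset\bar S$ \emph{simple} if $B$ or $\bar S\setminus B$ is a
finite subset of $S$. Let $U$ be a finite unmarked tree with $|U|$
vertices and let $B=(B_u,\,u\in U)$ be simple sets such that
$B_u\subset\{s;\ k_s\ge k_u(U)\}$. We set:
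\[
\T(U,B)=\{\bt;\ U\subset\bt\text{ and }s_u\in B_u\text{ for all }u\in U\}.
\]

\begin{lem}\label{lem:class}
If $\P(T_n\in\T(U,B))\to\P(T\in\T(U,B))$ for all such $(U,B)$, then the
random marked trees $T_n$ converge in distribution to $T$.
\end{lem}

\begin{proof}
Consider the cylinder sets which require finitely many coordinates each
to lie in a simple set or to equal $\dagger$. Their indicators span a
dense space of continuous functions, by the Stone-Weierstrass theorem.
Such a cylinder only involves words of
$\cu_h=\bigcup_{i\le h}\{1,\ldots,h\}^i$ for some $h$. Splitting it
according to the finitely many values $U$ of $\bt\cap\cu_h$ writes it as a
finite disjoint union of sets $\T(U,B)$.
\end{proof}

\section{Weighted trees}\label{sec:weighted}

\subsection{Profiles}
The \emph{profile} of a finite marked forest is the vector
$\nu\in\N^S$ which counts the occurrences of each label. We recall a
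classical consequence of the cycle lemma, see \cite[Chapter~6]{Pi}. Let
$r\ge1$ and let $\nu\in\N^S$ be finitely supported with
$\sum_s\nu_s(k_s-1)=-r$. Then the number of ordered forests of $r$ marked
trees with profile $\nu$ is:
\begin{equation}\label{eq:cycle}
r\,\frac{(|\nu|-1)!}{\prod_s\nu_s!}\cdot
\end{equation}
Hence the profiles of the trees with $L=\bn$ are exactly the finitely
supported solutions $\nu\in\N^S$ of:
\begin{equation}\label{eq:constraint}
\sum_s\nu_sv_s=(-1,\bn).
\end{equation}
The profile of $\tau_\bn$ equals such a $\nu$ with probability
$W(\nu)/Z_\bn$, where:
\begin{equation}\label{eq:W}
W(\nu)=(|\nu|-1)!\,\prod_s\frac{w(s)^{\nu_s}}{\nu_s!}\cdot
\end{equation}
Given its profile $\nu$, the tree $\tau_\bn$ is uniform, and
$\pi_\bn=\nu/|\nu|$ belongs to $\cp$. With $R=\max_{x\in F}|x|$, we have
$|\nu|\ge|\bn|/R$.

We endow $\cp$ with pointwise convergence, which coincides with
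convergence in total variation. By the Markov inequality and Fatou's
lemma, $\cp$ is compact. The map $q\mapsto\sum_sq(s)x_s$ is continuous, so
$\ck_\alpha$ is compact too.

\subsection{The limit tree}
For $q\in\cp$, we set $q(\infty)=0$ and:
\[
\Phi_{U,B}(q)=\sum_{u\in U}\tilde q(B_u)\prod_{u'\in U\setminus\{u\}}q(B_{u'})
-(|U|-1)\prod_{u\in U}q(B_u).
\]
This is a continuous function of $q$, since the $B_u$ are simple.

\begin{lem}\label{lem:star}
For $q\in\cp$, we have $\P(\tau^*(q)\in\T(U,B))=\Phi_{U,B}(q)$.
\end{lem}

\begin{proof}
We decompose according to the last special vertex $u$ in $U$. A strict
ancestor of $u$ has label $s$ and the required special child with
probability $k_sq(s)/k_s=q(s)$. So each $u'\ne u$, special or normal,
contributes a factor $q(B_{u'})$. The vertex $u$ has label $s\in S$ and no
special child in $U$ with probability $(k_s-k_u(U))q(s)$, and it has label
$\infty$ with probability $1-\mu(q)$. It therefore contributes
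$\tilde q(B_u)-k_u(U)q(B_u)$. Sum over $u$ and use
$\sum_uk_u(U)=|U|-1$.
\end{proof}

\subsection{Conditioning on the profile}
The next result is essentially contained in the arguments of \cite{Ja}. We
write $(y)_m=y(y-1)\cdots(y-m+1)$.

\begin{prop}\label{prop:reduc}
If $|\bn|\to+\infty$ and $\pi_\bn$ converges in distribution to $Q$, then
$\tau_\bn$ converges in distribution to $\tau^*(Q)$.
\end{prop}

\begin{proof}
Fix $(U,B)$ and set $m=|U|$. Let $T_\nu$ be a uniform tree with profile
$\nu$, where $N=|\nu|>m$. Choose labels $y_u\in B_u\cap S$ for $u\in U$
and let $b\in\N^S$ count them. The trees carrying these labels on $U$ are
in bijection with the forests of $r=1-m+\sum_uk_{y_u}\geq 0$ trees with
profile $\nu-b$. By \eqref{eq:cycle}, their proportion is:
\begin{equation}\label{eq:local}
r\,\frac{\prod_s(\nu_s)_{b_s}}{(N-1)_m}
=r\,\frac N{N-m}\,\frac{\prod_s(\nu_s)_{b_s}}{(N)_m}\cdot
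\end{equation}
Let $(Y_u,\,u\in U)$ be drawn without replacement from an urn of
composition $\nu$. We get:
\[
\P(T_\nu\in\T(U,B))=\frac N{N-m}\,
\E\Big[\Big(1-m+\sum_{u\in U}k_{Y_u}\Big)\prod_{u\in U}\ind_{B_u}(Y_u)\Big].
\]
Suppose that $N\to+\infty$ and $\nu/N\to q$. Given $Y_u$, the probability
that $Y_{u'}\in B_{u'}$ for all $u'\ne u$ tends to
$\prod_{u'\ne u}q(B_{u'})$, uniformly in the value of $Y_u$. Moreover
$\E[k_{Y_u}\ind_{B_u}(Y_u)]$ tends to $\tilde q(B_u)$. This is clear if
$B_u$ is a finite subset of $S$, and follows from $\E[k_{Y_u}]=1-1/N$
otherwise. Thus $\P(T_\nu\in\T(U,B))$ tends to $\Phi_{U,B}(q)$.

Since $\cp$ is compact and $\Phi_{U,B}$ is continuous, it follows that
$\P(T_\nu\in\T(U,B))-\Phi_{U,B}(\nu/N)$ tends to $0$ uniformly in $\nu$ as
$N\to+\infty$. Therefore $\P(\tau_\bn\in\T(U,B))$ tends to
$\E[\Phi_{U,B}(Q)]$, and Lemmas~\ref{lem:class} and~\ref{lem:star} apply.
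\end{proof}

\section{Compatible distributions}\label{sec:comp}

In this section $\alpha\in\cone(F)$ is fixed, with $|\alpha|=1$. We set
$\be=(1,0)$ and $\ha=(0,\alpha)$, two vectors of $\R\times\R^d$. For
$q\in\cp$ we set $M(q)=\sum_sq(s)v_s$, so that:
\[
M(q)=-(1-\mu(q))\,\be+c(q)\,\ha\qquad\text{for }q\in\ck_\alpha.
\]
The support of a distribution $q$ is denoted by $S_q$.

\subsection{Cones}
The faces of a polyhedral cone are exposed. So there is $\ell\in\R^d$ such
that:
\begin{equation}\label{eq:ell}
\ps\ell x=0\ \text{ for }x\in F_\alpha,\qquad
\ps\ell x\ge1\ \text{ for }x\in F\setminus F_\alpha,\qquad\ps\ell\alpha=0.
\end{equation}
Consequently, every $q\in\ck_\alpha$ is carried by $S_\alpha$, and so is
the profile of $\tau_\bn$ along a strict sequence. Likewise, in a relation
$\sum a_sv_s=\sum b_sv_s$ with $a,b\in\N^S$, either both or none of $a,b$
are carried by $S_\alpha$. Hence any probability distribution of the
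following form is compatible:
\begin{equation}\label{eq:tilt}
q(s)=w(s)\,\expp{\ps\xi{v_s}}\,\ind_{S_\alpha}(s),\qquad\xi\in\R^{1+d}.
\end{equation}

For $T\subset S$, let $C(T)$ be the set of finite non-negative
combinations of $(v_s,\,s\in T)$ and let $V(T)$ be its linear span. Thus
$C_\alpha=C(S_\alpha)$, and we set $V_\alpha=V(S_\alpha)$. If $T$ is
infinite, then two of its labels share a mark, so $\be\in V(T)$. We write
$\ri$ for the relative interior and use three elementary facts.
\begin{itemize}
\item[(C1)] We have $y\in\ri C(T)$ if and only if, for every finite
$T'\subset T$, the vector $y$ is a finite non-negative combination of
$(v_s,\,s\in T)$ whose coefficients are positive on $T'$. It is enough
to check this for one $T'$ with $V(T')=V(T)$.
\item[(C2)] For $q\in\cp$, we have $M(q)\in\ri C(S_q)$. Otherwise some
linear form would be non-negative and not identically zero on $C(S_q)$,
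and non-positive at $M(q)$.
\item[(C3)] If $T\subset S_\alpha$ is finite and contains each mark of
$F_\alpha$, then $\alpha=\sum_{s\in T}b_sx_s$ for some positive $b_s$.
Indeed $\alpha\in\ri\cone(F_\alpha)$.
\end{itemize}
By (C3), the interval $I_\alpha=\{r\in\R;\ \ha-r\be\in C_\alpha\}$ is not
empty.

\begin{lem}\label{lem:I}
\begin{itemize}
\item[(a)] If $\be\in V_\alpha$, then $\ha-r\be\in\ri C_\alpha$ if and
only if $r$ is interior to $I_\alpha$.
\item[(b)] If $q\in\ck_\alpha$ and $M(q)\ne0$, then
$\sup I_\alpha\ge\sigma(q)$.
\item[(c)] If $S_\alpha$ is infinite and $\ck_\alpha$ contains a
sub-critical distribution, then $\ha\in\ri C_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The direct implication is clear. By (C3) and (C1), there is $r_0$ with
$\ha-r_0\be\in\ri C_\alpha$. An interior point of $I_\alpha$ is a convex
combination of $r_0$, with positive weight, and of a point of $I_\alpha$.
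This gives the converse.

(b) By (C2), $M(q)\in C_\alpha$. If $c(q)>0$, this means that
$\sigma(q)\in I_\alpha$. If $c(q)=0$, then $-\be\in C_\alpha$ and
$\sup I_\alpha=+\infty$.

(c) Some mark of $F_\alpha$ comes with arbitrarily large degrees. In (C3),
keep the coefficients and replace a label having this mark by one with the
same mark and a large degree. This shows that $\inf I_\alpha=-\infty$.
Since $\sup I_\alpha>0$ by (b), we can apply (a) with $r=0$.
\end{proof}

\subsection{The set $\ck_\alpha$}

\begin{lem}\label{lem:comp}
Let $q$ be compatible.
\begin{itemize}
\item[(a)] There is a unique $\xi(q)\in V(S_q)$ such that
$q(s)=w(s)\expp{\ps{\xi(q)}{v_s}}$ for all $s\in S_q$.
\item[(b)] If $b\ge0$ is finitely supported and $\sum b_sv_s\in C(S_q)$,
then $b$ is carried by $S_q$. In particular, if $C(S_q)$ meets
$\ri C(T)$, then $T\subset S_q$.
\item[(c)] If $q\in\cp$ and if $q'\ne q$ is compatible with
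$S_q\subset S_{q'}$, then $\ps{\xi(q)-\xi(q')}{M(q)}>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:comp}, the numbers $\log(q(s)/w(s))$, $s\in S_q$, satisfy
all the integer linear relations satisfied by the $v_s$. As the $v_s$ are
integer vectors, these relations span the real ones. So
$v_s\mapsto\log(q(s)/w(s))$ extends to a linear form on $V(S_q)$.

(b) Write $\sum a_sv_s=\sum b_sv_s$ with $a\ge0$ carried by $S_q$. This
homogeneous system has integer coefficients, so it has a non-negative
integer solution with the same supports. For this solution the left side
of \eqref{eq:comp} is positive, hence so is the right side. The second
assertion follows from (C1).

(c) This quantity is the relative entropy $\sum_sq(s)\log(q(s)/q'(s))$.
\end{proof}

When $\be\in V(S_q)$, we set $\theta(q)=\expp{\ps{\xi(q)}{\be}}$. Since $F$
is finite, the ratio $q(s)/(w(s)\theta(q)^{k_s})$ is then bounded above
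and below on $S_q$ by positive constants.

\begin{lem}\label{lem:K}
Let $q\in\ck_\alpha$.
\begin{itemize}
\item[(a)] If $c(q)>0$ and $\be\in V(S_q)$, then $S_q=S_\alpha$.
\item[(b)] If $M(q)=0$, then $q$ is the only compatible distribution. The
map $\sigma$ is one-to-one on $\ck_\alpha$.
\item[(c)] Assume that $\sigma(q)<\sigma(q')$ for some $q'\in\ck_\alpha$.
Then $c(q)>0$ and $\be\in V_\alpha$. If $S_\alpha$ is infinite, then
$\alpha$ is regular. If $\alpha$ is regular, then $S_q=S_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $s\in S_\alpha$. By (C3), there is a non-negative combination of
the form $y=M(q)+r\be$ in which $v_s$ has a positive coefficient. By (C2),
for small $\varepsilon>0$ the vector
$(1-\varepsilon)M(q)+\varepsilon y=M(q)+\varepsilon r\be$ lies in
$C(S_q)$. Lemma~\ref{lem:comp}~(b) gives $s\in S_q$.

(b) Let $M(q)=0$ and let $q'$ be compatible. Then
$0\in C(S_{q'})\cap\ri C(S_q)$, so $S_q\subset S_{q'}$, and
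Lemma~\ref{lem:comp}~(c) forces $q'=q$. Now let $q\ne q'$ in $\ck_\alpha$
have the same defect. Then $M(q)$ and $M(q')$ are non-zero, so they are
positive multiples of each other. By (C2) and Lemma~\ref{lem:comp}~(b),
$S_q=S_{q'}$. The inequalities of Lemma~\ref{lem:comp}~(c) for $(q,q')$
and for $(q',q)$ then contradict each other.

(c) By (b), $M(q)$ and $M(q')$ are non-zero. As $\sigma(q)$ is finite, we
get $c(q)>0$ and $\sigma(q)\in I_\alpha$. By Lemma~\ref{lem:I}~(b),
$\sup I_\alpha>\sigma(q)$. So $I_\alpha$ has two points and
$\be\in V_\alpha$. Since $q'$ is sub-critical, the second assertion is
Lemma~\ref{lem:I}~(c). If $\alpha$ is regular, then $0$ is interior to
$I_\alpha$, and so is $\sigma(q)\in[0,\sup I_\alpha)$. Thus
$M(q)\in\ri C_\alpha$, and Lemma~\ref{lem:comp}~(b) gives $S_q=S_\alpha$.
\end{proof}

\subsection{The distribution $p^*_\alpha$}
For $T\subset S$ and $\xi\in\R^{1+d}$, let
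$G_T(\xi)=\sum_{s\in T}w(s)\expp{\ps\xi{v_s}}\in[0,+\infty]$, and write
$G_\alpha$ for $G_{S_\alpha}$. If $q\in\ck_\alpha$ has the form
\eqref{eq:tilt} and $c(q)>0$, then the function
$r\mapsto G_\alpha(\xi+r\ha)$ is finite and smooth. At $r=0$ it equals $1$
and has derivative $c(q)\ps\alpha\alpha>0$. Hence:
\begin{equation}\label{eq:slater}
G_\alpha(\xi-\delta\ha)<1\quad\text{for all small }\delta>0.
\end{equation}
Together with Lemma~\ref{lem:K}~(c), this shows that a regular direction
satisfies:
\begin{equation}\label{eq:H}
\be\in V_\alpha,\qquad\ha\in\ri C_\alpha,\qquad\inf G_\alpha<1.
\end{equation}
Let $\Gamma_\alpha$ be the subgroup of $\Z^{1+d}$ generated by
$(v_s,\,s\in S_\alpha)$. It is finitely generated.

\begin{prop}\label{prop:dual}
Assume \eqref{eq:H}. There is $\xi^*\in V_\alpha$ such that
\eqref{eq:tilt} with $\xi=\xi^*$ defines an element $p^*$ of $\ck_\alpha$
with the following properties, where $\theta_\alpha=\theta(p^*)$ and
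$\Lambda_\alpha=\ps{\xi^*}\ha$.
\begin{itemize}
\item[(a)] For every $\eta>0$, there exist a finite set
$T\subset S_\alpha$ such that $(v_s,\,s\in T)$ generates $\Gamma_\alpha$,
and $m\in(0,+\infty)^T$, with:
\[
\sum_{s\in T}m_sv_s=\ha\quad\text{and}\quad
\sum_{s\in T}m_s\log\frac{w(s)|m|}{m_s}\ge-\Lambda_\alpha-\eta.
\]
\item[(b)] We have $\theta_\alpha\le\rho_\alpha$, with equality if $p^*$
is sub-critical.
\item[(c)] If $q\in\ck_\alpha\setminus\{p^*\}$ and $\be\in V(S_q)$, then
$\theta(q)<\theta_\alpha$.
\item[(d)] The distribution $p^*$ minimizes $\sigma$ on $\ck_\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
By (C1), we can choose finite sets $T_1\subset T_2\subset\cdots$ with union
$S_\alpha$ such that $(v_s,\,s\in T_1)$ generates $\Gamma_\alpha$ and
$\ha=\sum_{s\in T_1}a_sv_s$ with all $a_s>0$. Take $\xi_0\in V_\alpha$ with
$G_\alpha(\xi_0)<1$. Consider the non-increasing non-empty closed sets:
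\[
D_i=\{\xi\in V_\alpha;\ G_{T_i}(\xi)\le1,\ \ps\xi\ha\ge\ps{\xi_0}\ha\}.
\]
On $D_1$, each $\ps\xi{v_s}$ with $s\in T_1$ is bounded above by
$-\log w(s)$, and their combination $\ps\xi\ha$ is bounded below. So they
are all bounded, and $D_1$ is compact. Hence $\ps\xi\ha$ attains its
maximum over $\{G_{T_i}\le1\}$ at some $\xi_i\in D_i$.

We have $G_{T_i}(\xi_i)=1$. The gradient of the convex function $G_{T_i}$
does not vanish at $\xi_i$, since $G_{T_i}(\xi_0)<1$. By the Lagrange
multiplier rule, this gradient is $c_i\ha$ with $c_i>0$. In other words,
$q_i(s)=w(s)\expp{\ps{\xi_i}{v_s}}\ind_{T_i}(s)$ is a critical probability
distribution and $M(q_i)=c_i\ha$. Passing to a subsequence, we may assume
that $\xi_i$ converges to some $\xi^*$. Then $q_i\to p^*$ pointwise. As
$\cp$ is compact, $p^*$ belongs to $\cp$, and $\sum_sp^*(s)x_s$ is a
non-negative multiple of $\alpha$. So $p^*\in\ck_\alpha$. Since
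$G_{T_i}\le G_\alpha$, we also get:
\begin{equation}\label{eq:max}
G_\alpha(\xi)\le1\ \Longrightarrow\ \ps\xi\ha\le\Lambda_\alpha.
\end{equation}

(a) Take $T=T_i$ and $m=q_i/c_i$. The second sum equals $-\ps{\xi_i}\ha$,
which tends to $-\Lambda_\alpha$.

(b) The inequality holds because $p^*$ is summable. If
$\theta_\alpha<\theta'<\rho_\alpha$, then for large $i$ the $q_i(s)$ are
bounded by a constant times $w(s)\theta'^{\,k_s}\ind_{S_\alpha}(s)$.
Dominated convergence gives $\mu(p^*)=\lim\mu(q_i)=1$.

(c) Set $y=\ps{\xi(q)-\xi^*}\be$ and $z=\ps{\xi(q)-\xi^*}\ha$.
Lemma~\ref{lem:comp}~(c) reads:
\begin{equation}\label{eq:yz}
c(q)\,z>(1-\mu(q))\,y.
\end{equation}
If $c(q)>0$, then $S_q=S_\alpha$ by Lemma~\ref{lem:K}~(a), so
$G_\alpha(\xi(q))=1$ and $z\le0$ by \eqref{eq:max}. Thus $c(q)z\le0$ in
all cases, and $y<0$.

(d) Suppose that $\sigma(q)<\sigma(p^*)$. By Lemma~\ref{lem:K}~(c),
$c(q)>0$ and $S_q=S_\alpha$. So $y<0$, and $z>\sigma(q)y$ by
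\eqref{eq:yz}. Lemma~\ref{lem:comp}~(c) for the pair $(p^*,q)$ gives:
\[
(1-\mu(p^*))\,y>c(p^*)\,z\ge c(p^*)\,\sigma(q)\,y.
\]
Therefore $1-\mu(p^*)<c(p^*)\sigma(q)$, which yields the contradiction
$\sigma(p^*)<\sigma(q)$.
\end{proof}

\begin{cor}\label{cor:exist}
If $\ck_\alpha$ is not empty, it has a unique element $p^*_\alpha$ of
minimal defect. Under \eqref{eq:H}, this is the distribution $p^*$ of
Proposition~\ref{prop:dual}.
\end{cor}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:K}~(b). Existence is trivial in the
rigid case, and is given by Proposition~\ref{prop:dual} under
\eqref{eq:H}, hence in the regular case. In the saturated case $S_\alpha$
is finite and $M$ does not vanish on $\ck_\alpha$. So $\sigma$ is a
continuous map from the compact set $\ck_\alpha$ to $[0,+\infty]$.
\end{proof}

The first assertions of Theorem~\ref{theo:nonstrict} are now proved, the
uniqueness of $\theta_\alpha$ being due to $\be\in V_\alpha$.

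\section{Conditioning on the sum of the marks I: the limit points}
\label{sec:I}

\begin{prop}\label{prop:points}
If $\pi_\bn$ converges in distribution to $Q$ along an admissible sequence
with direction $\alpha$, then a.s. $Q\in\ck_\alpha$.
\end{prop}

\begin{proof}
Let $\nu$ be the profile of $\tau_\bn$ and $N=|\nu|$. We have
$\sum_s\pi_\bn(s)x_s=\bn/N$ and $|\bn|/N\le R$. So $\sum_sQ(s)x_s$ is a.s.
a non-negative multiple of $\alpha$.

For a finitely supported $a\in\N^S$, set
$P_a(q)=\prod_s(q(s)/w(s))^{a_s}$. Let $\phi$ be a polynomial in finitely
many coordinates, and assume that $|\bn|>R|a|$. By \eqref{eq:W} and the
change of variable $\nu'=\nu-a$, we have:
\begin{equation}\label{eq:switch}
\E\left[\frac{\prod_s(\nu_s)_{a_s}\,w(s)^{-a_s}}{(N-1)_{|a|}}\;
\phi\Big(\frac{\nu-a}{N-|a|}\Big)\right]
=\frac1{Z_\bn}\sum_{\nu'}W(\nu')\,\phi\Big(\frac{\nu'}{|\nu'|}\Big).
\end{equation}
The sum runs over the finitely supported $\nu'\in\N^S$ such that
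$\sum\nu'_sv_s=(-1,\bn)-\sum a_sv_s$. So the right side depends on $a$
only through $\sum a_sv_s$. The random variable on the left side equals
$P_a(\pi_\bn)\phi(\pi_\bn)+O(1/N)$ uniformly in $\nu$, and $N\ge|\bn|/R$.
Consequently, if $\sum a_sv_s=\sum b_sv_s$, then:
\[
\E\big[P_a(Q)\,\phi(Q)\big]=\E\big[P_b(Q)\,\phi(Q)\big].
\]
The choice $\phi=P_a-P_b$ shows that a.s. $P_a(Q)=P_b(Q)$. There are
countably many pairs $(a,b)$, so $Q$ is a.s. compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, apart from (i) for regular
directions]
As $\cp$ is compact, Propositions~\ref{prop:points} and~\ref{prop:reduc}
give (ii). In particular $\ck_\alpha$ is not empty, and $p^*_\alpha$
exists by Corollary~\ref{cor:exist}. If $\alpha$ is rigid, (i) follows
from (ii). If $S_\alpha$ is finite and the sequence is strict, then
$\pi_\bn$ is carried by $S_\alpha$ and $\mu(\pi_\bn)=1-1/N$. So every
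limit point $Q$ is a.s. critical. Its defect is $0$, whence
$Q=p^*_\alpha$. This covers the saturated directions.
\end{proof}

When $S$ itself is finite, the last argument does not need strictness.

\section{Conditioning on the sum of the marks II: regular directions}
\label{sec:II}

In this section $\alpha$ is regular. By Lemma~\ref{lem:K}~(c), we have
$c(p^*_\alpha)>0$.

\subsection{Strict sequences and the case $\theta_\alpha\le\rho$}

\begin{proof}[Proof of Theorem~\ref{theo:main}~(i) and
Theorem~\ref{theo:nonstrict}~(i)]
By Proposition~\ref{prop:reduc}, and since $p^*_\alpha(S_\alpha)=1$, it is
enough to show that $\pi_\bn(s)\to p^*_\alpha(s)$ in probability for each
$s\in S_\alpha$. Fix such an $s$ and $\varepsilon>0$. Let $S'=S_\alpha$ if
the sequence is strict and $S'=S$ otherwise, so that $S'$ carries the
profile of $\tau_\bn$. We claim that there is $\xi$ such that:
\begin{equation}\label{eq:choice}
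G_{S'}(\xi)\le1,\qquad
\big|w(s)\expp{\ps\xi{v_s}}-p^*_\alpha(s)\big|\le\varepsilon,\qquad
\ps\xi\ha\ge\Lambda_\alpha-\varepsilon^2/R.
\end{equation}
In the strict case, take $\xi=\xi^*$. In the other case we are assuming
$\theta_\alpha\le\rho$, and we take:
\[
\xi=\xi^*-\delta\ha-\delta'\be-r\,(0,\ell),
\]
with $\ell$ as in \eqref{eq:ell}. For small $\delta,\delta'>0$, the last
two conditions in \eqref{eq:choice} hold, whatever $r$. As all the degrees
are non-negative, $G_\alpha(\xi)\le\expp{\delta'}G_\alpha(\xi^*-\delta\ha)$.
By \eqref{eq:slater}, this is less than $1$ if we choose first $\delta$
and then $\delta'$ small enough. Finally, since
$\theta_\alpha\expp{-\delta'}<\rho$, the sum $G_{S\setminus S_\alpha}(\xi)$
is finite, and by \eqref{eq:ell} it tends to $0$ as $r\to+\infty$. This
proves the claim.

Lemmas~\ref{lem:lower} and~\ref{lem:upper} of the appendix now give:
\[
\limsup\frac1{|\bn|}\log\P\big(|\pi_\bn(s)-p^*_\alpha(s)|\ge2\varepsilon\big)
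\le\Lambda_\alpha-\ps\xi\ha-\frac{2\varepsilon^2}R
\le-\frac{\varepsilon^2}R\cdot\qedhere
\]
\end{proof}

\subsection{The case $\theta_\alpha>\rho$}

\begin{proof}[Proof of Theorem~\ref{theo:nonstrict}~(ii)]
We construct two sequences with direction $\alpha$ and different limits.
Interlacing them gives the result.

\emph{Existence of sequences.} As $0$ is interior to $I_\alpha$, the set
$S_\alpha$ contains a label of degree $0$ and a label of degree at least
$2$. Suppose that $(0,\beta)=\sum m_sv_s$, with $\beta\ne0$ and $m\ge0$
finitely supported. Adding to $(\lfloor nm_s\rfloor)_s$ a bounded number of
copies of these two labels, we obtain solutions of \eqref{eq:constraint}
with $\bn=n\beta+O(1)$. These $\bn$ are admissible, since the $Z_\bn$ are
finite. Taking $\beta=\alpha$ and $m$ carried by $S_\alpha$ gives a strict
sequence with direction $\alpha$, along which the limit is
$\tau^*(p^*_\alpha)$.

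\emph{A second sequence.} Let $\beta_i=\alpha+i^{-1}\sum_{x\in F}x$ and,
for large $i$, $\alpha_i=\beta_i/|\beta_i|$. Then $\alpha_i\to\alpha$ and
$\alpha_i\in\ri\cone(F)$, so that $S_{\alpha_i}=S$. Choose a label $s(x)$
with mark $x$ for each $x\in F$. For some fixed $r$ we have:
\[
(0,\beta_i)=\frac1i\sum_{x\in F}v_{s(x)}+\Big(\ha-\frac ri\,\be\Big),
\]
which lies in $C(S)$ for large $i$. So there is an admissible sequence
with direction $\alpha_i$. It is strict, and along it $\pi_\bn$ converges
in probability to $q_i=p^*_{\alpha_i}$. We may assume that $q_i$ converges
to some $q\in\cp$. Picking one term far enough in each of these sequences,
we get an admissible sequence with direction $\alpha$ along which
$\pi_\bn\to q$ in probability. Then $q\in\ck_\alpha$, and $\tau_\bn$
converges in distribution to $\tau^*(q)$.

Suppose that $q=p^*_\alpha$. Write $\be=\sum_{s\in T}z_sv_s$ with
$T\subset S_\alpha$ finite. For large $i$, we have $T\subset S_{q_i}$ and
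$c(q_i)>0$. Lemma~\ref{lem:K}~(a), applied to $\alpha_i$, gives
$S_{q_i}=S$, and therefore $\theta(q_i)\le\rho$. But
$\theta(q_i)=\prod_{s\in T}(q_i(s)/w(s))^{z_s}$ tends to
$\theta_\alpha>\rho$. This contradiction shows that $q\ne p^*_\alpha$.

\emph{The unmarked limits differ.} The law of the out-degree of the root
of $\tau^*(q)$ determines the law of $k_s$ under $q$. So it is enough to
check that $k_s$ has different laws under $q$ and $p^*_\alpha$. As
$\sigma(q)>0$, the distribution $q$ is sub-critical, and we are done if
$p^*_\alpha$ is critical. Otherwise $\theta_\alpha=\rho_\alpha$, and the
generating function of $k_s$ under $p^*_\alpha$ has radius of convergence
$1$. Under $q$ this radius is infinite if $S_q$ is finite. If $S_q$ is
infinite, it is at least $\rho_\alpha/\theta(q)$, which exceeds $1$ by
Proposition~\ref{prop:dual}~(c).
\end{proof}

\section{Vertices with out-degree in given sets}\label{sec:sets}

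\subsection{Proof of Corollary~\ref{cor:sets}}
Let $d=J$. Give to the degrees in $A_0$ the mark $0$, and to those in
$A_j$ the $j$-th vector of the canonical basis. Labels are then identified
with degrees, $w=p$, and the number $\theta$ of the statement is
$\rho_\alpha$. If $\tau$ is infinite, then a.s. $L_{A_1}(\tau)=+\infty$.
So the conditioned tree is $\tau_\bn$, and the convergence is
Theorem~\ref{theo:main}~(i). If $p^*_\alpha$ is critical, it is the only
critical element of $\ck_\alpha$, because $\sigma$ is one-to-one.

Assume that $p^*_\alpha$ is sub-critical. By Section~\ref{sec:I}, the set
$S_\alpha$ is infinite, so $\be\in V_\alpha$ and, by
Lemma~\ref{lem:I}~(c), $\ha\in\ri C_\alpha$. Since $p$ is a probability
distribution, $G_\alpha(0,-1,\ldots,-1)<1$. Thus \eqref{eq:H} holds. By
Proposition~\ref{prop:dual}, $\theta$ is finite and
$p^*_\alpha(k)=\beta_j\theta^{k-1}p(k)$ for $k\in A_j$, with $\beta_0=1$,
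$\beta_j>0$ for $j\in\mathcal J$, and $\beta_j=0$ for the other $j$. The
relations $p^*_\alpha(A_j)=\alpha_j(1-p^*_\alpha(A_0))$ give
\eqref{eq:explicit}. The conditions of the statement follow, as the left
side of \eqref{eq:crit} is the mean of \eqref{eq:explicit}.

Conversely, under these conditions \eqref{eq:explicit} defines a
sub-critical $q\in\ck_\alpha$ with infinite support $S_\alpha$ and
$\theta(q)=\rho_\alpha$. If $q\ne p^*_\alpha$, then $\alpha$ is regular,
and Proposition~\ref{prop:dual} gives the contradiction
$\rho_\alpha<\theta_\alpha\le\rho_\alpha$. \qed

\begin{rem}\label{rem:conj}
In \cite{ABD}, $p$ is generic in the direction $\alpha$ if there is a
critical compatible $q$ satisfying \eqref{eq:p} such that
$q(A_j)=c\,\alpha_j$ for all $j\geq 1$, with $c>0$. The direction is
called possible unless, for some $j\ge1$, either $\alpha_j=0$ and
$0\in A_j$, or $\alpha_j=1$ and $A_0\cup A_j\subset\{0,1\}$.

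Suppose that $p^*_\alpha$ is critical. Then $c(p^*_\alpha)>0$, since
otherwise Lemma~\ref{lem:K}~(b) would give $p^*_\alpha=p$, which charges
$A_1$. So $p$ is generic unless $p^*_\alpha$ violates \eqref{eq:p}, that
is, unless it is the Dirac mass at $1$. In that case $1\in A_j$ with
$\alpha_j=1$. If $A_0\cup A_j$ contained $0$ and some $k\ge2$, then
$v_k+(k-1)v_0$ would be a non-negative multiple of $v_1$, contradicting
Lemma~\ref{lem:comp}~(b). So the direction is not possible. In conclusion,
condensation occurs along every strict admissible sequence whose direction
is possible and non-generic. This contains the conjecture of \cite{ABD}.
\end{rem}

\subsection{Two counterexamples}

\begin{rem}\label{rem:sat}
Take $A_0=\emptyset$, $A_1=\{0\}$, $A_2=\{1,2\}$, $A_3=\{2^i;\ i\ge2\}$,
and any $p$ with support $A_1\cup A_2\cup A_3$. The direction
$\alpha=(2/3,1/3,0)$ is saturated, and $\ck_\alpha$ consists of all the
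distributions $q$ on $\{0,1,2\}$ with $q(0)=2/3$. Let $\bn=(2m,m,1)$ with
$2^{i-1}<m<2^i$ and $i\geq 2$. By \eqref{eq:constraint}, the vertex
counted by $A_3$ has out-degree $2^i$, and exactly $2m-2^i$ vertices have
out-degree $2$. So $\pi_\bn$ is deterministic. Letting $m/2^i$ converge to
any point of $[1/2,1]$, we obtain every element of $\ck_\alpha$ as a
limit, even if $\rho=+\infty$.
\end{rem}

\begin{rem}\label{rem:mark}
Let $a_1=6$ and $a_{i+1}=2^{a_i^2}$. For $j\in\{1,2\}$, let
$p_j(k)=k^{-3}$ if $a_i\le k\le a_i^2$ for some $i\equiv j\pmod 2$, and
put the remaining mass at $0$. The mean of $p_j$ is at most $1/5$.
Consider the two-type GW tree in which the types are independent and
uniform and a vertex of type $j$ has offspring distribution $p_j$. This is
our model, with the two basis vectors of $\Z^2$ as marks and weights
$p_j(k)/2$. Let $\bn=(m,m)$ with $2m=a_i^2$ and $i\ge2$. Let $j$ be the
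type with the parity of $i$, and $j'$ the other one.

By \eqref{eq:W}, the profile of $\tau_\bn$ is that of $m$ independent
samples from $p_1$ and $m$ from $p_2$, conditioned to have sum $2m-1$.
This event has probability at least $(2m)^{-3}/2$. Indeed, if one sample
from $p_j$ is set aside, the sum of the others is less than $m$ with
probability at least $1/2$, and that sample can make up the difference. On
this event, the samples from $p_{j'}$ are at most
$a_{i-1}^2\le\log_2m$. By Hoeffding's inequality, their sum exceeds $m/4$
with conditional probability $o(1)$. By \eqref{eq:local}, given the
profile $\nu$, the root has label $s$ with probability $k_s\nu_s/(2m-1)$.
So the root has type $j'$ with probability at most $1/8+o(1)$.

The type of the root therefore does not converge in distribution as
$i\to+\infty$, although Theorem~\ref{theo:main}~(i) applies. Thus the mark
of the infinite vertex has to be discarded, and a non-generic multi-type
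GW tree need not have a local limit as a tree with types.
\end{rem}

\section{Appendix}\label{sec:app}

\subsection{Lower bound on the partition function}

\begin{lem}\label{lem:lower}
Assume \eqref{eq:H}. Along any admissible sequence with direction
$\alpha$, we have:
\[
\liminf\frac1{|\bn|}\log Z_\bn\ge-\Lambda_\alpha.
\]
\end{lem}

\begin{proof}
Write $n=|\bn|$. Since $\be\in V_\alpha$ is an integer vector, there is an
integer $h\ge1$ with $h\be\in\Gamma_\alpha$. As $Z_\bn>0$, equation
\eqref{eq:constraint} has a solution. By \eqref{eq:ell}, at most
$\ps\ell\bn=o(n)$ of its labels, counted with multiplicity, lie outside
$S_\alpha$. Replace each such label $(k,x)$ by $(k',x)$, where $k'$ is the
least integer congruent to $k$ modulo $h$ with $(k',x)\in S$. Let $\nu^1$
count the new labels. It is carried by a finite subset of
$S\setminus S_\alpha$ which does not depend on $\bn$, and $|\nu^1|=o(n)$.
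Hence the vector $y=(-1,\bn)-\sum_s\nu^1_sv_s$ satisfies:
\[
y\in\Gamma_\alpha\quad\text{and}\quad y=n\ha+o(n).
\]
Let $\eta>0$ and let $T$ and $m$ be given by
Proposition~\ref{prop:dual}~(a). The vector
$y-\sum_{s\in T}\lfloor nm_s\rfloor v_s$ belongs to $\Gamma_\alpha$ and has
norm $o(n)$. Its coordinates in a fixed $\Z$-basis of $\Gamma_\alpha$ are
thus $o(n)$. Each vector of this basis is an integer combination of
$(v_s,\,s\in T)$. So there are integers $\nu^2_s=nm_s+o(n)$, $s\in T$,
with $y=\sum_{s\in T}\nu^2_sv_s$, and they are positive for large $n$.

Then $\nu=\nu^1+\nu^2$ solves \eqref{eq:constraint}. It is carried by a
fixed finite set and $\nu/n\to m$. Stirling's formula gives:
\[
\frac1n\log Z_\bn\ge\frac1n\log W(\nu)\longrightarrow
\sum_{s\in T}m_s\log\frac{w(s)|m|}{m_s}\ge-\Lambda_\alpha-\eta.
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Upper bound on the deviations}

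\begin{lem}\label{lem:upper}
Let $\bn$ be admissible and let $S'\subset S$ carry all the solutions of
\eqref{eq:constraint}. If $G_{S'}(\xi)\le1$, then for $s\in S'$ and
$\varepsilon>0$:
\[
\P\Big(\big|\pi_\bn(s)-w(s)\expp{\ps\xi{v_s}}\big|\ge\varepsilon\Big)
\le\frac{\expp{-\ps\xi{(-1,\bn)}}}{Z_\bn}\;
\frac{2\,\expp{-2\varepsilon^2|\bn|/R}}{1-\expp{-2\varepsilon^2}}\cdot
\]
\end{lem}

\begin{proof}
Define $q(s')=w(s')\expp{\ps\xi{v_{s'}}}$ for $s'\in S'$, and make $q$ a
probability distribution by giving the missing mass to an extra point. Let
$\nu$ solve \eqref{eq:constraint} and $N=|\nu|$. By \eqref{eq:W}:
\[
W(\nu)\,\expp{\ps\xi{(-1,\bn)}}
\le N!\prod_{s'\in S'}\frac{q(s')^{\nu_{s'}}}{\nu_{s'}!}\cdot
\]
The right side is the probability that $N$ independent samples from $q$
have counts $\nu$. By Hoeffding's inequality \cite{Ho}, its sum over the
$\nu$ with $|\nu|=N$ and $|\nu_s/N-q(s)|\ge\varepsilon$ is at most
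$2\expp{-2\varepsilon^2N}$. It remains to sum over $N\ge|\bn|/R$.
\end{proof}

\end{document}
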